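\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\stem}{stem}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\BFP}{\textup{\textsf{BFP}}}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}

\title[Weak approximation for Namba forcing from covering]{Weak approximation for classical Namba forcing follows from a covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

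\begin{document}

\begin{abstract}
Levine proved that classical Namba forcing, followed by any countably closed forcing, has the weak $\omega_1$-approximation property, provided that no $\omega_1$-preserving forcing adds a cofinal branch to a tree of height and size $\omega_1$. We give a short, self-contained proof that uses no games, elementary submodels, or mixing of names. It rests on a covering property that these iterations have in $\ZFC$. A separate argument then weakens the hypothesis to the failure of $\CH$, which is optimal. This answers a question of Levine on consistency strength.
\end{abstract}

\maketitle

\section{Background}

A forcing that adds a new sequence of uncountable length may or may not reveal this at a countable stage. The issue is delicate for the forcings of Bukovsk\'y \cite{Bukovsky} and Namba \cite{Namba}, which give $\omega_2$ countable cofinality and yet preserve $\omega_1$, because they add countable sets that no countable set of the ground model covers. We will show that a different sort of covering does hold, and that it controls the new sequences of length $\omega_1$.\footnote{For general background on forcing, see \cite{Jech}.}

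Throughout, $\P$ is \emph{classical Namba forcing}. A condition is a nonempty set $p \subseteq {}^{<\omega}\omega_2$, closed under initial segments, in which each node has either one or $\aleph_2$ immediate successors and each node extends to a node of the second kind, called a \emph{splitting node}. The order is inclusion. We let $\dot\Q$ be an arbitrary $\P$-name for a countably closed forcing, possibly trivial.

A forcing has the \emph{weak $\omega_1$-approximation property} if, in its extensions, every function $F$ with domain $\omega_1$ such that $F \rest i \in V$ for all $i<\omega_1$ is itself in $V$. Cox and Krueger established this property for certain Namba forcings on larger cardinals in their study of guessing models \cite{CK}. They noted that it fails for $\P$ under $\CH$, and asked whether it can ever hold for $\P$. Levine's answer uses the \emph{Baumgartner Freezing Property}, or $\BFP$: no $\omega_1$-preserving forcing adds a new cofinal branch to a tree of height $\omega_1$ and size $\aleph_1$. This principle is consistent relative to an inaccessible cardinal \cite[Section 8]{Baumgartner}.

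\begin{theorem}[Levine {\cite[Theorem 3]{Levine}}]\label{main}
If $\BFP$ holds, then $\P \ast \dot\Q$ has the weak $\omega_1$-approximation property.
\end{theorem}

Our main purpose is to give a simpler proof of Theorem~\ref{main}. Call a set $A \subseteq V$ in a generic extension \emph{small} if $A \subseteq X$ for some $X \in V$ with $|X|^V \le \aleph_1$. We will derive Theorem~\ref{main} in a few lines from the following theorem of $\ZFC$.

\begin{theorem}\label{covering}
In any extension by $\P \ast \dot\Q$, a set $A \subseteq V$ is small whenever all of its countable subsets are small.
\end{theorem}

We keep two ideas from \cite{Levine}. One is to apply $\BFP$ when the set of initial segments of $F$ is small. The other is to attach distinct forced values to the successors of a splitting node. This second idea belongs to the tradition of minimality arguments; see \cite{Bukovsky,BC} and especially \cite[Section 2.1]{LevineMinimal}, which treats unbounded $\omega$-sequences in extensions by $\P$.

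The difference lies in when a countable bound is chosen. The proof in \cite{Levine} fixes an ordinal $k<\omega_1$ in $V$ and builds a condition forcing that $F \rest k$ codes the generic branch. To keep the construction below $k$, it uses a family of $\omega_1$ games, open determinacy, a countable elementary submodel, and a fusion guided by a winning strategy, with names for conditions of $\dot\Q$ mixed at each stage. Levine and Mildenberger follow the same plan for a Laver-style forcing \cite[Section 2.1]{LM}. Our construction has no bound to respect, so it is a plain recursion. The bound is found afterwards, in the extension, from the classical fact that $\omega_1$ is preserved. That fact is also quoted in \cite{Levine}, where it is needed to apply $\BFP$. We include its short proof, so Section~\ref{sec-main} contains a complete proof of Theorem~\ref{main} from the basic theory of forcing.

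The last section is not needed for Theorem~\ref{main}. There we combine Theorem~\ref{covering} with a coding method of Veli\v{c}kovi\'c and Woodin \cite{VW} and Groszek and Slaman \cite{GS} to find the optimal hypothesis.

\begin{theorem}\label{sharp}
$\P \ast \dot\Q$ has the weak $\omega_1$-approximation property if and only if $\CH$ fails.
\end{theorem}

In particular no large cardinal is needed, which settles the first of the closing questions of \cite{Levine}.

\section{Classical Namba Forcing and Covering}\label{sec-main}

We begin with notation. For $t \in p \in \P$, let $p \rest t$ consist of the nodes of $p$ comparable with $t$, and let $\stem(p)$ be the shortest splitting node of $p$. For $\alpha<\omega_2$, let $p[\alpha] = p \rest t$, where $t$ is the $\alpha$th immediate successor of $\stem(p)$ in $p$. For $r=(p,\dot c) \in \P \ast \dot\Q$, put $\stem(r)=\stem(p)$ and $r[\alpha]=(p[\alpha],\dot c)$. A \emph{generic branch} is the union $x \in {}^\omega\omega_2$ of the stems of the conditions in a $\P$-generic filter over $V$. The symbol $\omega_2$ always denotes $\omega_2^V$.

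\begin{definition}
A \emph{tree of conditions} is a family $\seq{r_s}{s \in {}^{<\omega}\omega_2} \in V$ of elements of $\P \ast \dot\Q$ such that, for each $s$, the conditions $r_{s\cat\alpha}$ for $\alpha<\omega_2$ extend $r_s$, and their stems extend pairwise distinct immediate successors of $\stem(r_s)$.
\end{definition}

Any recursion that chooses $r_{s\cat\alpha} \le r_s[\alpha]$ produces a tree of conditions. We use the standard fusion argument in the following form.

\begin{lemma}\label{fusion}
Let $\seq{r_s}{s \in {}^{<\omega}\omega_2}$ be a tree of conditions and let $x$ be a generic branch. Then in a forcing extension of $V[x]$ there is a $\P \ast \dot\Q$-generic filter $K$ over $V$ such that $x \in V[K]$ and $r_{x \rest n} \in K$ for all $n<\omega$.
\end{lemma}

\begin{proof}
Write $r_s=(p_s,\dot c_s)$ and $t_s=\stem(p_s)$. For $S \in \P$, let $\pi(S)$ be the closure of $\{t_s : s \in S\}$ under initial segments. The map $s \mapsto t_s$ preserves proper extensions and longest common initial segments. Hence $\pi(S)$ is a condition whose splitting nodes are the $t_s$ with $s$ splitting in $S$. Moreover, $\pi$ is an isomorphism from $\P$ onto the set of conditions below $\pi({}^{<\omega}\omega_2)$, with inverse $q \mapsto \{s : t_s \in q\}$.

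So the image under $\pi$ of the filter giving $x$ generates a $\P$-generic filter $G$ with $x \in V[G]$. If $s'$ extends $s$ then $t_{s'} \in p_{s'} \subseteq p_s$, and therefore $\pi(({}^{<\omega}\omega_2) \rest s) \le p_s$. It follows that $p_{x \rest n} \in G$ for all $n$. In $V[G]$, the sequence $\seq{\dot c_{x \rest n}^{\,G}}{n<\omega}$ is then descending. Take $H$ that is $\dot\Q^G$-generic over $V[G]$ and contains a lower bound of this sequence, and let $K=G \ast H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covering}]
Suppose that $r_\emptyset$ forces $\dot A$ to be a counterexample. Given $r_s \le r_\emptyset$, choose $r_{s\cat\alpha} \le r_s[\alpha]$ and $a_{s\cat\alpha} \in V$ by recursion on $\alpha<\omega_2$ so that
\[
r_{s\cat\alpha} \Vdash a_{s\cat\alpha} \in \dot A
\qquad\text{and}\qquad
a_{s\cat\alpha} \notin \{a_{s\cat\beta} : \beta<\alpha\}.
\]
This is possible because $\{a_{s\cat\beta} : \beta<\alpha\}$ has size at most $\aleph_1$, while $\dot A$ is forced not to be small.

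Let $x$ be a generic branch and take $K$ from Lemma~\ref{fusion}. In $V[K]$, the set $B=\{a_{x \rest n} : 0<n<\omega\}$ is a countable subset of $\dot A^K$. We reach a contradiction by showing that $B$ is not small. Let $X \in V$ have size at most $\aleph_1$ in $V$. If $S \in \P$ has stem $s$, then the $\aleph_2$ values $a_{s\cat\alpha}$ with $s\cat\alpha \in S$ are distinct, so one of them lies outside $X$. For that $\alpha$, the condition $S \rest (s\cat\alpha)$ forces $B \not\subseteq X$. Since $x$ is generic, $B \not\subseteq X$.
\end{proof}

The other ingredient is the theorem of Bukovsk\'y and Namba, whose proof we recall at the end of the section.

\begin{fact}\label{pres}
$\P \ast \dot\Q$ preserves $\omega_1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}]
In an extension by $\P \ast \dot\Q$, let $F$ be a function on $\omega_1$ such that $A=\{F \rest i : i<\omega_1\} \subseteq V$. By Fact~\ref{pres}, each countable subset of $A$ is contained in $\{F \rest i : i<k\}$ for some $k<\omega_1$. This set is definable from $F \rest k$, so it belongs to $V$ and is countable there. By Theorem~\ref{covering}, $A$ is contained in some $T \in V$ of size $\aleph_1$ in $V$. Discard the elements of $T$ that are not functions on countable ordinals, and close what remains under initial segments. Then $T$ is a tree of height $\omega_1$ and size $\aleph_1$ in $V$, and $A$ is a cofinal branch of $T$.

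By $\BFP$ and Fact~\ref{pres} we have $A \in V$, and so $F=\bigcup A \in V$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{pres}]
This is the usual pruning argument; compare \cite[Chapter 28]{Jech}. Suppose that $r$ forces $\dot f:\omega \to \omega_1^V$ to be onto. Build a tree of conditions below $r$ such that each $r_s$ decides $\dot f(|s|)$, say as $\gamma_s$. It suffices to find $\delta<\omega_1$ and $S \in \P$ with $\gamma_s<\delta$ for all $s \in S$. Indeed, Lemma~\ref{fusion}, applied to a generic branch through $S$, then gives a generic filter containing $r$ for which $\dot f$ is bounded by $\delta$.

For each $\delta<\omega_1$, run the following transfinite process. Start with $\{s : \gamma_s<\delta\}$, and at each stage delete all nodes that have at most $\aleph_1$ immediate successors remaining. If $s$ is deleted at some stage, let $Z_\delta(s)$ be the set of $\alpha$ such that $s\cat\alpha$ was present at the start of that stage. Otherwise let $Z_\delta(s)=\emptyset$.

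Since $|Z_\delta(s)| \le \aleph_1$, we can choose $b \in {}^\omega\omega_2$ with $b(n) \notin \bigcup_{\delta<\omega_1}Z_\delta(b \rest n)$ for all $n$. Fix $\delta<\omega_1$ above every $\gamma_{b \rest n}$. In the process for $\delta$, every $b \rest n$ is present initially, and if $b \rest n$ is deleted, then $b \rest (n+1)$ was deleted at an earlier stage. As the stages are well-ordered, $\emptyset$ survives. Each surviving node has $\aleph_2$ surviving immediate successors, so the nodes all of whose initial segments survive form the required $S$.
\end{proof}

\begin{remark}
As in \cite{Levine}, countable strategic closure of $\dot\Q$ is enough for Theorem~\ref{main}. Fix a name for a winning strategy. When building the two trees of conditions above, follow each choice of a condition by strengthening its second coordinate to the reply of the strategy. The sequence $\seq{\dot c_{x \rest n}^{\,G}}{n<\omega}$ in Lemma~\ref{fusion} then comes from a play according to the strategy and has a lower bound. Closure was used nowhere else.
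\end{remark}

\section{Weak Approximation and the Continuum Hypothesis}

The proof of Theorem~\ref{main} used $\BFP$ only in its last line. To obtain Theorem~\ref{sharp}, we show that if the tree $T$ found there gains a branch, then every real is coded by three elements of $T$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
One direction is the observation of Cox and Krueger \cite{CK}. Under $\CH$, the forcing $\P$ adds no reals \cite[Chapter 28]{Jech}. It collapses $\omega_2$ and so adds a subset of $\omega_1$, whose characteristic function violates weak approximation for $\P$ and hence for $\P \ast \dot\Q$.

For the other direction, suppose that weak approximation fails. We will deduce $\CH$. By the first paragraph of the proof of Theorem~\ref{main}, there are a tree of functions $T$ of size $\aleph_1$ and a condition $r$ forcing that $\dot F \notin V$ is a function on $\omega_1$ with all its proper initial segments in $T$.

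For $s \in {}^{<\omega}\omega_2$ and $e \in {}^{|s|}2$, choose a condition $r(s,e)$, a node $a(s,e) \in T$ and an ordinal $i(s)<\omega_1$, starting from $r(\emptyset,\emptyset)=r$ and $i(\emptyset)=0$, so that:
\begin{enumerate}
\item $r(s\cat\alpha,e\cat j) \le r(s,e)[\alpha]$ for $j<2$, and $i(s\cat\alpha)>i(s)$;
\item $r(s,e) \Vdash \dot F \rest i(s)=a(s,e)$;
\item $a(s\cat\alpha,e\cat 0) \ne a(s\cat\alpha,e\cat 1)$.
\end{enumerate}
To do this at $s\cat\alpha$, use the fact that $\dot F$ is new to find, for each of the finitely many $e$, two extensions of $r(s,e)[\alpha]$ that decide $\dot F$ differently at some argument. Take $i(s\cat\alpha)$ above $i(s)$ and these arguments, and extend further to decide $\dot F \rest i(s\cat\alpha)$.

Let $x$ be a generic branch. Put $\delta_n=i(x \rest n)$ and $\delta=\sup_n\delta_n$. For $z \in {}^\omega 2 \cap V[x]$, let
\[
f_z=\bigcup_{n<\omega}a(x \rest n,z \rest n).
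\]
The $f_z$ are pairwise distinct functions on $\delta$, and $f_z \rest \delta_n$ depends only on $z \rest n$.

\begin{claim}\label{inT}
$f_z \in T$ for every $z \in {}^\omega 2 \cap V[x]$.
\end{claim}

\begin{proof}
Suppose that $S \in \P$ forces $f_{\dot z} \notin T$. The conditions $p$ that decide $\dot z \rest |\stem(p)|$ are dense below $S$. Indeed, given $p \le S$, extend each $p[\alpha]$ to decide $\dot z \rest |\stem(p)|$, and take the union of $\aleph_2$ of these extensions that agree. So there is a tree of conditions $\seq{S_u}{u \in {}^{<\omega}\omega_2}$ in $\P$ below $S$ such that $S_u$ has stem $t_u$ and forces $\dot z \rest |t_u|=e_u$, for some $t_u$ and $e_u$. By (1), the conditions $r(t_u,e_u)$ form a tree of conditions in $\P \ast \dot\Q$.

Take a generic branch $y$ and let $f=\bigcup_n a(t_{y \rest n},e_{y \rest n})$. Lemma~\ref{fusion} for the first tree, with trivial $\dot\Q$, gives a generic filter that contains $S$ and interprets $f_{\dot z}$ as $f$. Hence $f \notin T$. Lemma~\ref{fusion} for the second tree gives a generic filter $K$ containing $r$ such that, in $V[K]$, the function $f$ is a countable union of proper initial segments of $\dot F^K$. By Fact~\ref{pres}, $f$ is itself a proper initial segment. So $f \in T$, a contradiction.
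\end{proof}

What remains is the coding, adapted from \cite{VW,GS}. Work in $V[x]$ and identify subsets of $\omega$ with their characteristic functions. The set $D=\{f_z : z \subseteq \omega \text{ finite}\}$ is a countable subset of $T$. Since $T$ has size $\aleph_1$ in $V$ and $\omega_1$ is preserved, some sequence $\seq{d_n}{n<\omega} \in V$ of functions on $\delta$ includes every member of $D$. For functions $f,g$ on $\delta$, let $\Delta(f,g)$ be the first place where they differ, or $\delta$ if $f=g$. Define
\[
J(f)=\delta \cap \Big\{\max_{m \le n}\Delta(f,d_m) : n<\omega\Big\}.
\]
Then $J(f) \cap i$ depends only on $f \rest i$, and $J(f)$ is finite for $f \in D$. We also have:
\begin{itemize}
\item[$(*)$] If $f,g \in D$ are distinct, $f \rest i=g \rest i$, and $J(f) \subseteq i$, then $J(g) \not\subseteq i$.
\end{itemize}
To see this, take the least $n$ with $d_n \in \{f,g\}$, and let $h$ be the other member of $\{f,g\}$. Then $i \le \max_{m \le n}\Delta(h,d_m)<\delta$. So $J(h) \not\subseteq i$, and $h$ must be $g$.

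Now let $w:\omega \to 3$ be any function in $V$ with $w(k) \ne w(k+1)$ for all $k$. Choose $n_0<n_1<\cdots$ recursively so that
\[
J(f_{z^j_k}) \subseteq \delta_{n_k} \text{ for all } j<3,
\qquad\text{where } z^j_k=\{n_l : l<k,\ w(l)=j\}.
\]
Let $z^j=\bigcup_k z^j_k$ and $g_j=f_{z^j}$. By Claim~\ref{inT}, $g_0,g_1,g_2 \in T$. Since $z^j \cap n_k=z^j_k$, we have $J(g_j) \cap \delta_{n_k}=J(f_{z^j_k})$. Thus the three sets $J(g_j)$ agree below $\delta_{n_0}$. Their intersections with $[\delta_{n_k},\delta_{n_{k+1}})$ are finite, and by $(*)$ the intersection is nonempty exactly when $j=w(k)$.

We can therefore recover $w$ from $(g_0,g_1,g_2)$. List in increasing order the ordinals that lie in exactly one $J(g_j)$, record the index $j$ of each, and delete consecutive repetitions. This procedure is absolute, and its only parameter is $\seq{d_n}{n<\omega} \in V$. So in $V$ there is a partial function on $T^3$ whose range contains all of the $2^{\aleph_0}$ possible $w$. Hence $\CH$ holds in $V$.
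\end{proof}

Lemma~\ref{fusion} depends on the freedom to leave gaps between splitting nodes. This suggests a sharper form of the second question of \cite{Levine}. Consider the Laver-style forcing in which every node extending the stem has $\aleph_2$ immediate successors. Does the failure of $\CH$ imply that it has the weak $\omega_1$-approximation property?

\end{document}
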